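\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A short proof of mesh-independent a priori bounds]{A short proof of
mesh-independent a priori bounds for nonlinear finite difference boundary value
problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35J66, 39A14; Secondary: 35B45}
\keywords{finite difference equations, a priori bounds, discrete heat semigroup}

\begin{abstract}
McKenna, Reichel and Verbitsky showed that the non-negative solutions of the
superlinear finite difference problem
$$
-\Delta_h u=f(x,u) \mbox{ in } \Omega_h,\quad u=0 \mbox{ on } \partial\Omega_h
$$
on an $n$-dimensional box are bounded independently of the mesh, provided that
$n=1$ or that $f$ grows with an exponent $p<\frac{n}{n-1}$. We give a short,
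self-contained proof of both results. For $n\ge2$ the discrete Hardy and Sobolev
inequalities and Moser's iteration are replaced by one linear inequality, which
is read off from the finite sine expansion. For $n=1$ two test functions suffice.
The bounds are given by one-line formulas.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to simplify the proof of the a priori bounds of McKenna, Reichel and
Verbitsky \cite{mrv} for the problem
\begin{equation}\label{basic}
-\Delta_h u=f(x,u) \mbox{ in } \Omega_h,\quad u=0 \mbox{ on } \partial\Omega_h .
\end{equation}
Here $\Omega_h$ is a grid with mesh sizes $h=(h_1,\ldots,h_n)$ in the bounded box
$\Omega=(a_1,b_1)\times\ldots\times(a_n,b_n)$, and $\Delta_h$ is the finite
difference Laplacian. Bounds that do not deteriorate as the grid is refined are
needed, for instance, in the approximate symmetry theorems of \cite{mcr}.

\medskip

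For $n\ge2$ the proof in \cite{mrv} follows the method of Brezis and Turner
\cite{BT}; see \cite{mcr2} for differential equations on Lipschitz domains.
Testing with the first eigenfunction bounds $f(x,u)$ in a weighted $L^1$-norm. A
discrete Hardy--Sobolev inequality converts this into an energy bound, and a
discrete Moser iteration converts the energy bound into an $L^\infty$-bound. This
requires discrete versions of the inequalities of Poincar\'e, Hardy and Sobolev,
including an exponential embedding when $n=2$. The case $n=1$ is treated by
discrete ODE techniques.

\medskip

Further work on discrete a priori bounds is contained in the dissertations of
Verbitsky \cite{V} and Hauser \cite{H}, the latter including Liouville theorems.
The usual rescaling route from Liouville theorems to a priori bounds \cite{GS}
requires $f$ to behave like a power at infinity, which is not assumed below. We
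have not examined these dissertations in full. Our point of comparison is
\cite{mrv}, which has the only earlier proof known to us of the following two
theorems.

\begin{theorem}[A priori bounds for $n=1$]\label{main_1d}
Let $\Omega=(-L,L)$ and $K>0$. Let $f:\overline\Omega\times[0,\infty)\to\R$ and
$g:[0,\infty)\to\R$ be continuous, put $G(s)=\int_K^s g(t)\,dt$, and suppose:
\begin{itemize}
\item[(i)] $g$ is positive and strictly increasing, and $s/\sqrt{G(s)}\to0$ as
$s\to\infty$;
\item[(ii)] $f(x,s)\ge g(s)$ whenever $x\in\overline\Omega$ and $s\ge K$.
\end{itemize}
Then all non-negative solutions of \eqref{basic}, on all meshes, satisfy
$\|u\|_\infty\le\overline M$ with a constant $\overline M$ depending only on $L$
and $f$.
\end{theorem}

\begin{theorem}[A priori bounds for $n\ge2$]\label{main}
Let $n\ge2$, $1<p<\frac n{n-1}$, $C_1,C_2,C_3>0$ and
$\lambda>\lambda_1:=\sum_{i=1}^n\pi^2/(b_i-a_i)^2$. Suppose that
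$f:\Omega\times[0,\infty)\to[0,\infty)$ satisfies, for all $x$ and $s$,
\begin{itemize}
\item[(i)] $f(x,s)\ge\lambda s-C_1$,
\item[(ii)] $f(x,s)\le C_2s^p+C_3$.
\end{itemize}
Then all non-negative solutions of \eqref{basic}, on all meshes, satisfy
\begin{equation}\label{explicit}
\|u\|_\infty\le\overline M:=\max\Big\{1,\
\frac{2\lambda C_1|\Omega|^2(C_2+C_3)^{n-1}}{\lambda-\lambda_1}
\Big\}^{\frac1{n-(n-1)p}} .
\end{equation}
\end{theorem}

\noindent
{\bf Remarks.} (a) These are Theorems 1 and 2 of \cite{mrv}, except that the
restriction $L\ge4h$ is dropped from the first and the constant is written out in
the second. No relation between $h_1,\ldots,h_n$ is assumed.

(b) We keep the first step of \cite{BT,mrv}, which bounds $\|\Delta_hu\|_\phi$,
the $L^1$-norm of $\Delta_hu$ weighted by the first eigenfunction $\phi$. All the
later steps are replaced by the inequality
\begin{equation}\label{key}
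\|u\|_\infty^n\le|\Omega|^2\,\|\Delta_hu\|_\phi\,\|\Delta_hu\|_\infty^{n-1},
\end{equation}
valid for every grid function with zero boundary values. In the setting of
Theorem~\ref{main} its right-hand side grows at most like
$\|u\|_\infty^{(n-1)p}$, and $(n-1)p<n$.

(c) The ideas behind \eqref{key} have a history. Heat kernel bounds in terms of
the first eigenfunction were studied by Davies and Simon \cite{DS}, and smoothing
estimates in Lebesgue spaces weighted by the boundary distance by Fila, Souplet
and Weissler \cite{FSW}. On smooth domains, Quittner and Souplet \cite{QS}
replaced the Hardy--Sobolev inequality by a bootstrap in these spaces. Splitting
an integral and optimizing the splitting point is the device of Hedberg
\cite{He} and, for semigroups, of Varopoulos \cite{Va}. Our estimate of sine
coefficients is the classical one from the theory of typically real functions
\cite{R}. What we add is the observation that on a discretized box these ideas
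give \eqref{key} in a few lines, uniformly in $h$, and that no iteration is needed
afterwards.

\medskip

Section 2 describes the grid and the sine basis, and Section 3 gives the weighted
$L^1$-bound. Theorem~\ref{main_1d} is proved in Section 4 and Theorem~\ref{main}
in Section 5; these two sections are independent of each other. Section 6 collects
extensions and questions. Throughout, $e_1,\ldots,e_n$ are the coordinate vectors,
$\ell_i=b_i-a_i$ and $|\Omega|=\ell_1\cdots\ell_n$.

\section{Discretization and eigenfunctions of the Laplacian}

As in \cite{mrv}, the meshes are those with $a_i,b_i\in h_i\Z$ and
$N_i:=\ell_i/h_i\ge2$. The sets $\Omega_h$ and $\partial\Omega_h$ consist of the
points of $h_1\Z\times\ldots\times h_n\Z$ lying in $\Omega$ and $\partial\Omega$,
respectively. Functions on $\Omega_h$ are always extended by zero to
$\partial\Omega_h$. Then
$$
\Delta_hu(x)=\sum_{i=1}^n\frac{u(x+h_ie_i)-2u(x)+u(x-h_ie_i)}{h_i^2},
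\qquad x\in\Omega_h,
$$
defines a symmetric matrix acting on $\R^{\Omega_h}$. We use the maximum norm
$\|\cdot\|_\infty$ and the normalized inner product
$$
\langle v,w\rangle=\frac1{N_1\cdots N_n}\sum_{x\in\Omega_h}v(x)w(x).
$$

The eigenfunctions and eigenvalues of $-\Delta_h$ are
$$
\phi_k(x)=\prod_{i=1}^n\sin\frac{k_i\pi(x_i-a_i)}{\ell_i},\qquad
\mu_k=\sum_{i=1}^n\frac4{h_i^2}\sin^2\frac{k_i\pi}{2N_i},
$$
where $k\in\Z^n$ and $1\le k_i\le N_i-1$. Indeed, $-\Delta_h\phi_k=\mu_k\phi_k$
follows from
$2\sin\theta-\sin(\theta+\alpha)-\sin(\theta-\alpha)
=4\sin^2(\alpha/2)\sin\theta$.
The orthogonality relations
$\sum_{j=1}^{N-1}\sin\frac{r\pi j}N\sin\frac{s\pi j}N=\frac N2\delta_{rs}$,
$1\le r,s\le N-1$, show that the $\phi_k$ form an orthogonal basis and that
\begin{equation}\label{expansion}
w=2^n\sum_k\langle w,\phi_k\rangle\phi_k\quad\mbox{for all } w:\Omega_h\to\R.
\end{equation}
We write $\phi$ and $\mu$ for $\phi_k$ and $\mu_k$ when $k=(1,\ldots,1)$. Then
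$0<\phi\le1$ on $\Omega_h$, and so $\langle1,\phi\rangle\le1$. Since
$\frac2\pi\theta\le\sin\theta\le\theta$ on $[0,\frac\pi2]$, we have
\begin{equation}\label{eigenvalues}
\mu\le\lambda_1=\sum_{i=1}^n\frac{\pi^2}{\ell_i^2},\qquad
\mu_k\ge\sum_{i=1}^n\frac{4k_i^2}{\ell_i^2}.
\end{equation}

\section{A weighted $L^1$-bound}

Define $\|w\|_\phi:=\langle|w|,\phi\rangle$. The following lemma is the step taken
from \cite{BT,mrv}.

\begin{lemma}[Testing with the first eigenfunction]\label{testing}
Let $n\ge1$, $\lambda>\lambda_1$ and $C_1>0$. If $u\ge0$ and
$-\Delta_hu\ge\lambda u-C_1$ in $\Omega_h$, then
$$
\|\Delta_hu\|_\phi\le B:=\frac{2\lambda C_1}{\lambda-\lambda_1}.
$$
\end{lemma}

\begin{proof}
Put $w=-\Delta_hu$. By the symmetry of $\Delta_h$,
$$
\lambda\langle u,\phi\rangle-C_1\le\langle w,\phi\rangle
=\mu\langle u,\phi\rangle\le\lambda_1\langle u,\phi\rangle .
$$
Hence $\langle u,\phi\rangle\le C_1/(\lambda-\lambda_1)$ and
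$\langle w,\phi\rangle\le\lambda_1C_1/(\lambda-\lambda_1)$. From $w\ge-C_1$ we get
$|w|\le w+2C_1$, and therefore $\|w\|_\phi\le\langle w,\phi\rangle+2C_1\le B$.
\end{proof}

\section{One-dimensional case}

\begin{proof}[Proof of Theorem~\ref{main_1d}]
For $s>K$ we have $G(s)\le sg(s)$, so $g(s)/s\ge G(s)/s^2\to\infty$ as
$s\to\infty$. By (ii) and the continuity of $f$ there is thus a constant $C_1>0$
such that $f(x,s)\ge2\lambda_1s-C_1$ on $\overline\Omega\times[0,\infty)$.
Lemma~\ref{testing} with $\lambda=2\lambda_1$ gives $\|\Delta_hu\|_\phi\le4C_1$.

Fix $x\in\Omega_h$ and consider the Green function
$$
\Gamma(y)=\frac{(L+\min\{x,y\})(L-\max\{x,y\})}{2L}.
$$
It vanishes at $\pm L$, is affine on each side of $x$, and its slope drops by $1$
at $x$. So $-\Delta_h\Gamma$ equals $1/h$ at $x$ and $0$ elsewhere in $\Omega_h$.
Moreover $0\le\Gamma(y)\le L-|y|\le L\cos\frac{\pi y}{2L}=L\phi(y)$. Since
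$N_1h=2L$, it follows that
\[
u(x)=2L\langle u,-\Delta_h\Gamma\rangle=2L\langle-\Delta_hu,\Gamma\rangle
\le2L^2\|\Delta_hu\|_\phi\le8L^2C_1=:\overline M.\qedhere
\]
\end{proof}

\section{Higher dimensional case}

For $n\ge2$ we invert $-\Delta_h$ by integrating the matrix exponential
$e^{t\Delta_h}$.

\begin{lemma}[Two bounds for the heat semigroup]\label{heat}
For all $w:\Omega_h\to\R$ and $t>0$,
$$
\mbox{\rm(a)}\quad\|e^{t\Delta_h}w\|_\infty\le\|w\|_\infty,\qquad\quad
\mbox{\rm(b)}\quad\|e^{t\Delta_h}w\|_\infty\le\frac{|\Omega|^2}{(2t)^n}\|w\|_\phi .
$$
\end{lemma}

\begin{proof}
(a): Write $\Delta_h=P-dI$ with $d=\sum_i2/h_i^2$. The matrix $P$ has non-negative
entries and row sums at most $d$. In the operator norm induced by
$\|\cdot\|_\infty$ we therefore have
$\|e^{t\Delta_h}\|\le e^{-td}e^{t\|P\|}\le1$.

(b): The inequality $|\sin j\theta|\le j|\sin\theta|$, $j=1,2,\ldots$, gives
$|\phi_k|\le k_1\cdots k_n\,\phi$, and hence
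$|\langle w,\phi_k\rangle|\le k_1\cdots k_n\|w\|_\phi$. Using \eqref{expansion},
$|\phi_k|\le1$ and \eqref{eigenvalues} we find
$$
\|e^{t\Delta_h}w\|_\infty\le2^n\sum_ke^{-t\mu_k}|\langle w,\phi_k\rangle|
\le\|w\|_\phi\prod_{i=1}^n\Big(2\sum_{j=1}^\infty je^{-4tj^2/\ell_i^2}\Big).
$$
The interval $[(j-1)^2,j^2]$ has length $2j-1\ge j$, so for every $c>0$
$$
\sum_{j=1}^\infty je^{-cj^2}\le\sum_{j=1}^\infty\int_{(j-1)^2}^{j^2}e^{-cs}\,ds
=\frac1c .
$$
Thus the $i$-th factor of the product is at most $\ell_i^2/(2t)$.
\end{proof}

\begin{theorem}[$L^\infty$-bound for the linear problem]\label{linear}
Let $n\ge2$. Then \eqref{key} holds for every $u:\Omega_h\to\R$.
\end{theorem}

\begin{proof}
Put $w=-\Delta_hu$. Since all $\mu_k$ are positive,
$u=\int_0^\infty e^{t\Delta_h}w\,dt$. We may assume $w\ne0$ and define $T>0$ by
$(2T)^n=|\Omega|^2\|w\|_\phi/\|w\|_\infty$. The bound in Lemma~\ref{heat}(b) then
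equals $(T/t)^n\|w\|_\infty$. Using (a) for $t\le T$ and (b) for $t>T$ we obtain
$$
\|u\|_\infty\le\Big(T+\int_T^\infty\frac{T^n}{t^n}\,dt\Big)\|w\|_\infty
=\frac n{n-1}\,T\|w\|_\infty\le2T\|w\|_\infty .
$$
The $n$-th power of this inequality is \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M=\|u\|_\infty$; we may assume $M\ge1$. Hypothesis (i) and
Lemma~\ref{testing} give $\|\Delta_hu\|_\phi\le B$. Hypothesis (ii) and $f\ge0$
give $\|\Delta_hu\|_\infty\le(C_2+C_3)M^p$. By Theorem~\ref{linear},
$$
M^n\le|\Omega|^2B\,(C_2+C_3)^{n-1}M^{(n-1)p}.
$$
As $n-(n-1)p>0$, this proves \eqref{explicit}.
\end{proof}

\section{Extensions and open problems}

\begin{itemize}
\item[(i)] The assumption $f\ge0$ in Theorem~\ref{main} can be dropped. Since
$f\ge-C_1$ in any case, it suffices to replace $C_3$ by $\max\{C_1,C_3\}$.

\item[(ii)] The limiting exponent $p=\frac n{n-1}$ is allowed if
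$|\Omega|^2BC_2^{n-1}<1$. In this case \eqref{key} yields
$M^p\le(|\Omega|^2B)^{1/(n-1)}(C_2M^p+C_3)$, which again bounds $M$ independently
of $h$.

\item[(iii)] The exponents in \eqref{key} are optimal. Take $\Omega=(0,1)^n$, all
$h_i=\varepsilon$, and let $u$ be the indicator function of the point
$(\varepsilon,\ldots,\varepsilon)$. Then $\|u\|_\infty=1$,
$\|\Delta_hu\|_\infty=2n\varepsilon^{-2}$ and
$\|\Delta_hu\|_\phi=O(\varepsilon^{2n-2})$. So no mesh-independent estimate
$\|u\|_\infty\le C\|\Delta_hu\|_\phi^{1-\theta}\|\Delta_hu\|_\infty^\theta$ holds
with $0\le\theta<\frac{n-1}n$. This concerns the linear inequality only. It does
not answer the question in \cite{mrv} whether solutions for $f(x,s)=s^p$,
$p>\frac n{n-1}$, can blow up as $h\to0$.

\item[(iv)] The authors of \cite{mrv} also ask about unions of boxes and about
finite elements. We do not treat these here. With the present method, the main
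task in either setting would be to find a substitute for Lemma~\ref{heat}.
\end{itemize}

\end{document}
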